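\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Lax operator algebras and formal loop algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short self-contained proofs are given of Sheinman's theorems on the almost
graded structure and the central extensions of the Lax operator algebra of a
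$\Z$-graded semi-simple Lie algebra. A local cocycle is extended by continuity
to a formal loop algebra, and is then identified by its values on commuting
pairs. The number and the position of the marked points are arbitrary.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{S:intro}

Lax operator algebras are Lie algebras of meromorphic currents on a compact
Riemann surface. They grew out of I.Krichever's theory of Lax equations on
algebraic curves \cite{Kr}, and were defined for the classical Lie algebras in
\cite{KS}. Starting from an observation of E.B.Vinberg, O.K.Sheinman \cite{Sh}
defined them for every semi-simple Lie algebra $\g$ with a $\Z$-grading. His
two main theorems state that such an algebra $\L$ is almost graded, and that
its almost graded central extensions are parametrized by the invariant
quadratic forms on $\g$.

The harder parts of these theorems are the decomposition of $\L$ and the
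classification of the extensions. For them, both \cite{Sh} and the later survey
\cite{ShSurv} refer to M.Schlichenmaier and Sheinman \cite{SS} and to
Schlichenmaier \cite{Sch}, and we know of no other proofs. In those papers a
cocycle is normalized with the help of the root system of a simple $\g$, and
its values on homogeneous elements are determined recursively. The multipoint
case requires a treatment of its own. As is pointed out in \cite{SS}, Kassel's
description \cite{Ka} of the central extensions of current algebras does not
apply, because $\L$ is not given as a tensor product.

Our starting point is that the completion of $\L$ at the $N$ incoming points
\emph{is} a tensor product: it is the formal loop algebra of the semi-simple
Lie algebra $\g^N$. A local cocycle extends to the completion, where the genus
and the gradings play no role, and there it is given by $N$ invariant forms on
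$\g$. Evaluation on a pair of commuting currents shows that these forms
coincide. The argument uses no root vectors and no recursion on the degree, and
it is the same for all $N$ and all semi-simple $\g$. The almost graded
structure comes from a basis adapted to a flag in $\g^N$. We rely only on the
Riemann--Roch and residue theorems and on textbook properties of semi-simple
Lie algebras.

Several ingredients are borrowed. Lemma~\ref{L:loop} on loop algebras goes back
to H.Garland \cite{Ga}; we prove it by an algebraic version of the argument in
\cite[\S4.2]{PS}. The plan of using first the upper and then the lower bound in
the locality condition is that of \cite{Sch}, and a cocycle is recognized by
its value on one pair already in \cite{SS}. The local form \eqref{E:gauge}
expresses the interpretation of Lax operators by bundles and matrix divisors
\cite{Kr,ShDiv}. The count of linear conditions at the end of
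Section~\ref{S:constr} is a shortened form of the one in \cite{Sh}.

The two results are Theorem~\ref{T:almgrad} in Section~\ref{S:constr} and
Theorem~\ref{T:central} in Section~\ref{S:cext}. The first is stated with more
care than in the arXiv version of \cite{Sh}. The proof there assumes an
unspecified generic position, and the bound $S=g$ claimed there for the almost
grading can fail (in \cite{Sch,ShSurv} it is replaced by a constant). We assume
no genericity. In Section~\ref{S:rel}, which is not needed for the proofs, we
check that our statement contains the original one in every case in which the
latter is true.

\section{The current algebra and its almost grading}\label{S:constr}

Let $\g\ne0$ be a complex semi-simple Lie algebra and $\Sigma$ a compact
Riemann surface of genus $g$. Mark on $\Sigma$ two disjoint finite sets,
$\Gamma$ and $\Pi=\{P_1,\dots,P_N\}\sqcup\{Q_1,\dots,Q_M\}$, where $N,M\ge1$.
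At each marked point fix a local coordinate, always denoted by $z$. To each
$\gamma\in\Gamma$ assign an element $h=h_\gamma\in\g$ such that $\ad h$ is
diagonalizable with integer eigenvalues. Its eigenspaces form a grading
$\g=\bigoplus_{p=-k}^k\g_p$ of depth $k=k_\gamma$. The elements $h_\gamma$ need
not lie in a common Cartan subalgebra.

The \emph{Lax operator algebra} $\L$ consists of the meromorphic maps
$L:\Sigma\to\g$ which have no poles outside $\Pi\cup\Gamma$ and satisfy
\[
  L(z)=\sum_{p\ge-k}L_pz^p,\qquad L_p\in\bigoplus_{q\le p}\g_q
\]
at every $\gamma\in\Gamma$. This condition says that the $\g_q$-component of
$L$ has order at least $q$, for each $q$. In particular, it holds if $L$
vanishes to order $k$. Equivalently,
\begin{equation}\label{E:gauge}
  L=z^{\ad h}X,\qquad X\text{ holomorphic at }\gamma,
\end{equation}
where $z^{\ad h}$ multiplies $\g_q$ by $z^q$. For $z\ne0$ this operator is an
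inner automorphism of $\g$, so it preserves the bracket and all invariant
forms.

\begin{definition}[\cite{KN}]
A decomposition $\L=\bigoplus_{m\in\Z}\L_m$ into finite-dimensional subspaces
is an \emph{almost graded structure} if there are constants $R,S\ge0$ with
$[\L_m,\L_n]\subseteq\bigoplus_{r=m+n-R}^{m+n+S}\L_r$ for all $m,n$.
\end{definition}

As in \cite{Sh}, set
\[
  D^P_m=-m\sum_{i=1}^NP_i,\qquad D^Q_m=\sum_{j=1}^M(a_jm+b_{m,j})Q_j,\qquad
  D^\Gamma=\sum_{\gamma\in\Gamma}k_\gamma\gamma .
\]
Here $a_j>0$, $|b_{m,j}|\le B$, each $a_jm+b_{m,j}$ is an integer and is
non-decreasing in $m$, $\sum_ja_j=N$, and $\sum_jb_{m,j}=N+g-1$. Thus
\begin{equation}\label{E:deg}
  \deg(D^P_m+D^Q_n)=N(n-m+1)+g-1 .
\end{equation}
Fix an integer $s\ge0$ such that
\begin{equation}\label{E:s}
  D^Q_m+D^Q_n\le D^Q_{m+n+s}\quad\text{for all }m,n;
\end{equation}
any $s\ge3B/\min_ja_j$ will do. We bound the poles at the $P$-points and at the
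$Q$-points independently:
\[
  \L_{m,n}=\{L\in\L\mid (L)+D^P_m+D^Q_n+D^\Gamma\ge0\},
\]
the order of a vector function being the least order of its components. These
spaces decrease in $m$, increase in $n$, and exhaust $\L$. The homogeneous
subspaces of \cite{Sh} are the $\L_{m,m}$. We call the degree $m$
\emph{regular} if the space $\L_{m+1,m}=\L_{m,m}\cap\L_{m+1,m+1}$ is zero.

\begin{theorem}\label{T:almgrad}
There are subspaces $\L_m\subset\L$ and an integer $S\ge0$ such that
\begin{itemize}
\item[$1^\circ$] $\L$ is a Lie algebra under the point-wise bracket;
\item[$2^\circ$] $\dim\L_m=N\dim\g$;
\item[$3^\circ$] $\L=\bigoplus_{m\in\Z}\L_m$;
\item[$4^\circ$] $[\L_m,\L_n]\subseteq\bigoplus_{r=m+n}^{m+n+S}\L_r$.
\end{itemize}
Moreover, $\L_m=\L_{m,m}$ for every regular $m$, and if all degrees are regular
then one can take $S=s$.
\end{theorem}

We use the Riemann--Roch theorem in the following standard forms
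\cite[\S\S16--18]{Fo}. Let $D=\sum_pD(p)\,p$ be a divisor on $\Sigma$.
\begin{itemize}
\item[(a)] The functions $f$ with $(f)+D\ge0$ form a space of dimension at
least $\deg D+1-g$. This space is zero if $\deg D<0$.
\item[(b)] Let Laurent polynomials $f_p$ in local coordinates be given at the
points $p\in\Sigma$, almost all of them zero. If $\deg D\ge2g-1$, there is a
meromorphic function $f$ with $\ord_p(f-f_p)\ge-D(p)$ for all $p$. The same
holds for $1$-forms if $\deg D\ge1$. (This is the vanishing of $H^1$.)
\item[(c)] Given $q\in\Sigma$, the expansions of a function or a $1$-form can
be prescribed to any finite order at finitely many points other than $q$, with
no further pole except at $q$. (Take $D(q)$ large in (b).)
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{T:almgrad}]
Assertion $1^\circ$ follows from \eqref{E:gauge}.

Let $\sigma_m(L)\in\g^N$ be the list of the coefficients of $z^m$ in $L$ at
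$P_1,\dots,P_N$. The kernel of $\sigma_m$ on $\L_{m,n}$ is $\L_{m+1,n}$. Put
$c=g+\deg D^\Gamma$. Then
\[
  \L_{m,n}=0\quad\text{for }m>n+c,\qquad\qquad \sigma_m(\L_{m,m+c})=\g^N .
\]
The first equality follows from \eqref{E:deg} and (a). For the second, apply
(b) to the components of $L$, with the divisor $D^P_{m+1}+D^Q_{m+c}-D^\Gamma$
of degree at least $2g-1$. The resulting maps vanish to order $k_\gamma$ at
each $\gamma$, and so belong to $\L$.

For a fixed $m$, the spaces $\sigma_m(\L_{m,n})$ therefore increase with $n$
from $0$ to $\g^N$. Choose a basis of $\g^N$ adapted to this flag, lift each
basis vector to $\L_{m,n}$ with the least possible $n$, and let $\L_m$ be the
span of the lifts. Then $\sigma_m:\L_m\to\g^N$ is bijective. This gives
$2^\circ$, and shows that the sum of the $\L_m$ is direct: apply $\sigma_m$ to
a relation whose lowest term has degree $m$. By the choice of the lifts,
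$\sigma_m(\L_m\cap\L_{m,n})=\sigma_m(\L_{m,n})$, whence
$\L_{m,n}\subseteq\L_m+\L_{m+1,n}$. Iterating until we reach $\L_{n+c+1,n}=0$,
we obtain the second of the inclusions
\begin{equation}\label{E:key}
  \L_m\subseteq\L_{m,m+c},\qquad\qquad
  \L_{m,n}\subseteq\bigoplus_{r=m}^{n+c}\L_r;
\end{equation}
the first holds by construction. This proves $3^\circ$. By \eqref{E:s} we have
$[\L_m,\L_n]\subseteq\L_{m+n,\,m+n+2c+s}$, so $4^\circ$ holds with $S=3c+s$.

It remains to consider a regular $m$. By (a), the maps $L:\Sigma\to\g$ with
$(L)+D^P_m+D^Q_m+D^\Gamma\ge0$ form a space of dimension at least
$(N+\deg D^\Gamma)\dim\g$. Membership in $\L$ imposes
\[
  \sum_q(k+q)\dim\g_q=k\dim\g+\tr\ad h=k\dim\g
\]
linear conditions at each $\gamma$. Hence $\dim\L_{m,m}\ge N\dim\g$. As
$\sigma_m$ is injective on $\L_{m,m}$, it maps this space bijectively onto
$\g^N$, and so $\L_m=\L_{m,m}$. If all degrees are regular, the iteration above
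stops at $\L_{n+1,n}=0$. Then \eqref{E:key} holds with $0$ in place of $c$, and
$S=s$.
\end{proof}

\section{Central extensions}\label{S:cext}

A \emph{cocycle} on a Lie algebra is a skew-symmetric bilinear form $\eta$ with
\[
  \eta([X,Y],Z)+\eta([Y,Z],X)+\eta([Z,X],Y)=0 .
\]
Equivalence classes of one-dimensional central extensions correspond to
cocycles modulo the \emph{coboundaries} $\phi([X,Y])$, where $\phi$ is a linear
functional. A cocycle on $\L$ is \emph{local} if, for some $T$,
\begin{equation}\label{E:local}
  \eta(\L_m,\L_n)=0\quad\text{whenever }|m+n|>T .
\end{equation}
This says exactly that the extension defined by $\eta$ is almost graded, with
the central element in degree $0$. We identify quadratic forms with symmetric
bilinear forms.

Let $\omega$ be a meromorphic $\g$-valued $1$-form, holomorphic outside
$\Pi\cup\Gamma$, such that at every $\gamma\in\Gamma$
\[
  \omega=h\,\frac{dz}{z}+z^{\ad h}\theta,\qquad
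  \theta\text{ holomorphic at }\gamma .
\]
The forms used in \cite{Sh} are of this kind, with $\g_0$-valued $\theta$. Such
an $\omega$ always exists, since by (c) we may prescribe
$\omega=(h/z+O(z^k))\,dz$ on $\Gamma$.

\begin{theorem}\label{T:central}
Let $\beta$ denote an invariant symmetric bilinear form on $\g$.
\begin{itemize}
\item[$1^\circ$] For $L,L'\in\L$ the $1$-form $\beta(L,(d-\ad\omega)L')$ has no
poles outside $\Pi$.
\item[$2^\circ$] The formula
\[
  \eta_\beta(L,L')=\sum_{i=1}^N\res_{P_i}\beta(L,(d-\ad\omega)L')
\]
defines a local cocycle on $\L$.
\item[$3^\circ$] The map $\beta\mapsto\eta_\beta$ induces a bijection from the
invariant quadratic forms on $\g$ to the equivalence classes of almost graded
central extensions of $\L$. In particular, for simple $\g$ there is exactly one
non-trivial such extension, up to equivalence and rescaling of the central
element.
\end{itemize}
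\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:central}, $1^\circ$]
Near $\gamma$ write $L=z^{\ad h}X$ and $L'=z^{\ad h}X'$. Then
$(d-\ad\omega)L'=z^{\ad h}(dX'-[\theta,X'])$. So the form in question equals
$\beta(X,dX'-[\theta,X'])$, which is holomorphic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:central}, $2^\circ$]
By invariance,
\begin{equation}\label{E:split}
  \eta_\beta(L,L')=\sum_i\res_{P_i}\beta(L,dL')
  +\sum_i\res_{P_i}\beta(\omega,[L,L']).
\end{equation}
The second sum is a coboundary. The first is a cocycle because exact forms have
no residues: $\beta(L,dL')+\beta(L',dL)=d\beta(L,L')$, and the cyclic sum of
$\beta([L,L'],dL'')$ is $d\beta([L,L'],L'')$.

Let $L\in\L_m$, $L'\in\L_n$. By \eqref{E:key}, the form in $1^\circ$ has order
at least $m+n-C$ at $P_i$ and at least $-a_j(m+n)-C$ at $Q_j$, with $C$
independent of $m,n$. For $m+n\gg0$ it has no poles at the $P_i$. For $m+n\ll0$
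it has poles only at the $P_i$, and the residue theorem applies. In both cases
$\eta_\beta(L,L')=0$.
\end{proof}

For $3^\circ$ we need the cocycles of the formal loop algebra
$\s((z))=\s\otimes\C((z))$ of a complex semi-simple Lie algebra $\s$. Recall
that $\s=[\s,\s]$, that every derivation of $\s$ is $\ad e$ for a unique
$e\in\s$, and that every invariant bilinear form on $\s$ is a linear
combination of the Killing forms of the simple ideals \cite[\S\S5--6]{Hu}. In
particular, such a form is symmetric, and distinct simple ideals are orthogonal
with respect to it.

\begin{lemma}\label{L:loop}
Let $\eta$ be a cocycle on $\s((z))$ such that
\begin{equation}\label{E:bound}
  \eta(X,Y)=0\quad\text{whenever }\ord X+\ord Y>T .
\end{equation}
Then $\eta(X,Y)=\res\beta(X,dY)+\phi([X,Y])$ for an invariant symmetric form
$\beta$ on $\s$ and a linear functional $\phi$.
\end{lemma}

\begin{proof}
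Below $x,x',y\in\s$ and $u,v,w\in\C((z))$, and $\kappa$ is the Killing form.
Define $\delta_u:\s\to\s$ by $\kappa(\delta_ux,y)=\eta(x,yu)$. The cocycle
identity for $x,x',yu$ says that $\delta_u$ is a derivation. Hence
$\delta_u=\ad e_u$ with $e_u$ linear in $u$, and
$\eta(x,yu)=\kappa(e_u,[x,y])$. Set $\phi(yu)=\kappa(e_u,y)$. Then the cocycle
$\eta'=\eta-\phi([\cdot,\cdot])$ vanishes whenever one argument lies in $\s$.

Put $\beta_{u,v}(x,y)=\eta'(xu,yv)$. The cocycle identity for $x',xu,yv$ shows
that $\beta_{u,v}$ is invariant, hence symmetric. Therefore
$\beta_{u,v}=-\beta_{v,u}$, and the identity for $xu,yv,x'w$ becomes
$(\beta_{uv,w}+\beta_{uw,v}-\beta_{u,vw})([x,y],x')=0$. Thus
\[
  \beta_{u,vw}=\beta_{uv,w}+\beta_{uw,v}.
\]
So for a fixed $r$ the form $\beta_{z^{r-n},z^n}$ is additive in $n$, and
equals $n\beta_{z^{r-1},z}$. At $n=r$ it is $\beta_{1,z^r}=0$, so it vanishes
for all $n$ unless $r=0$. With $\beta=\beta_{z^{-1},z}$ we get
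\[
  \beta_{u,v}=\res(u\,dv)\,\beta
\]
for Laurent polynomials $u,v$. This equality extends to all series. Indeed,
$\beta_{u,v}$ is determined by the values $\beta_{u,v}(x,x)=\eta(xu,xv)$, so by
\eqref{E:bound} neither side changes when $u$ and $v$ are truncated at a
sufficiently high order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:central}, $3^\circ$]
\emph{Passing to the loop algebra.} Expansion at $P_1,\dots,P_N$ embeds $\L$ in
$\s((z))$, where $\s=\g^N$. The image is dense in the $z$-adic topology: apply
(c) with $q=Q_1$, prescribing zeros of order at least $k_\gamma$ on $\Gamma$.

Let $\eta$ be a cocycle on $\L$ satisfying \eqref{E:local}. By \eqref{E:key},
an element of $\L$ having order $m$ in $\s((z))$ lies in
$\bigoplus_{r\ge m}\L_r$. Hence \eqref{E:bound} holds on $\L$. Given
$X,Y\in\s((z))$, take sequences $L_\nu\to X$ and $L'_\nu\to Y$ in $\L$. Their
orders are bounded below, so for large $\mu,\nu$
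\[
  \eta(L_\nu,L'_\nu)-\eta(L_\mu,L'_\mu)
  =\eta(L_\nu-L_\mu,L'_\nu)+\eta(L_\mu,L'_\nu-L'_\mu)=0 .
\]
Define $\eta(X,Y)$ as the stable value; by the same computation it does not
depend on the sequences. As the bracket is continuous, we obtain a cocycle on
$\s((z))$ satisfying \eqref{E:bound}. An invariant form on $\g^N$ is an
orthogonal sum of invariant forms $\beta_1,\dots,\beta_N$ on $\g$, so
Lemma~\ref{L:loop} gives
\begin{equation}\label{E:many}
  \eta(L,L')=\sum_{i=1}^N\res_{P_i}\beta_i(L,dL')+\phi([L,L']),
  \qquad L,L'\in\L .
\end{equation}

\emph{Commuting pairs.} Let $q\in\Pi\setminus\{P_1\}$, and let $t$ be a
positive integer exceeding all $k_\gamma$. By (c) there are functions $u,v$,
holomorphic outside $P_1$ and $q$, which vanish to order at least $t$ at all
other marked points and satisfy
\[
  u=z^{-1}+O(1),\qquad v=z+O(z^2)\qquad\text{at }P_1 .
\]
The form $u\,dv$ has residue $1$ at $P_1$, hence $-1$ at $q$, and has no other
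poles. For $x\in\g$ the currents $xu$, $xv$ belong to $\L$ and commute, so
every coboundary vanishes on this pair.

\emph{Surjectivity.} Take $q=P_i$ with $i>1$. By \eqref{E:many},
\[
  \eta(xu,xv)=\beta_1(x,x)-\beta_i(x,x).
\]
Fix $n$ with $2(n+c)<-T$. If $t$ is large enough, then $xu,xv\in\L_{m,n}$ for
some $m$. By \eqref{E:key} their homogeneous components have degrees at most
$n+c$, so $\eta(xu,xv)=0$ by \eqref{E:local}. Thus all $\beta_i$ equal
$\beta_1$. By \eqref{E:split} and \eqref{E:many}, $\eta-\eta_{\beta_1}$ is a
coboundary.

\emph{Injectivity.} Take $q=Q_1$. By \eqref{E:split},
$\eta_\beta(xu,xv)=\beta(x,x)$. So $\eta_\beta$, which is linear in $\beta$, is
a coboundary only if $\beta=0$.

Finally, for simple $\g$ the invariant forms are the multiples of the Killing
form.
\end{proof}

\section{Relation to the original formulation}\label{S:rel}

Theorem 2.2 in the arXiv version of \cite{Sh} consists of the assertions
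$1^\circ$--$4^\circ$ of our Theorem~\ref{T:almgrad}, with $\L_m=\L_{m,m}$ and
$S=g$. We have proved this when all degrees are regular and \eqref{E:s} holds
with $s=g$. Both conditions are necessary.

\begin{proposition}
If assertions $2^\circ$--$4^\circ$ of Theorem~\ref{T:almgrad} hold for the
spaces $\L_{m,m}$ and some $S$, then all degrees are regular and \eqref{E:s}
holds with $s=S$.
\end{proposition}

\begin{proof}
Regularity follows from the directness of the sum. Next, $\L_{m,m-1}=0$ is cut
out of $\L_{m,m}$ by the vanishing of $\deg(D^Q_m-D^Q_{m-1})=N$ Laurent
coefficients at the $Q$-points. Since $\dim\L_{m,m}=N\dim\g$, these
coefficients can be prescribed arbitrarily. Fix $j$, and let $d_m$ be the
multiplicity of $Q_j$ in $D^Q_m$. If $d_m>d_{m-1}$ and $d_n>d_{n-1}$, choose
$L\in\L_{m,m}$ and $L'\in\L_{n,n}$ whose coefficients of $z^{-d_m}$ and
$z^{-d_n}$ at $Q_j$ do not commute. Then $4^\circ$ gives
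$d_m+d_n\le d_{m+n+S}$. In general, lower $m$ and $n$ to the nearest such
values. This preserves the left side and does not increase the right side.
\end{proof}

\subsection{The case of one $Q$-point}
For $M=1$, condition \eqref{E:s} reads $Ns\ge N+g-1$. It admits $s=g$ if $N=1$
or $g\ge1$. For $g=0$, $N=2$, $Q_1=\infty$ and $\Gamma=\varnothing$, all
degrees are regular, but $\L_{0,0}$ consists of the $\g$-valued polynomials of
degree at most one. This is not a subalgebra, so the bound $S=g$ fails.

\subsection{The case of empty $\Gamma$}
If $\Gamma=\varnothing$, $N=M=1$ and $g\ge1$, then $\L_{0,-1}$ contains the
constants. So the degree $-1$ is not regular for any position of the points.
The need to adjust the homogeneous subspaces in such degrees, and for points in
special position, is well known; see \cite{KN} and \cite[\S2.2]{SS}. The flag
in Section~\ref{S:constr} makes all these adjustments at once.

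\subsection{The case of a constant grading element}
Let $\Gamma\ne\varnothing$, and let $h_\gamma=h\ne0$ for all $\gamma$. The
divisor $D=D^P_{m+1}+D^Q_m+D^\Gamma$ has degree at least $g$, so there is a
function $f\ne0$ with $(f)+D\ge0$. Then $\g_{-k}f\subseteq\L_{m+1,m}$, and no
degree is regular. The dimension formula can fail for $\L_{m,m}$ as well. For
$\g=\mathfrak{sl}(2)$, $g=0$, $N=M=k=1$ and $|\Gamma|=2$, the components
$\g_{-1}$, $\g_0$, $\g_1$ give $\dim\L_{m,m}=3+1+0=4$.
Theorems~\ref{T:almgrad} and~\ref{T:central} apply to these algebras without
change.

\begin{thebibliography}{99}

\bibitem{Fo} O.Forster, \emph{Lectures on Riemann Surfaces}, Graduate Texts in
Math. 81, Springer, 1981.

\bibitem{Ga} H.Garland, \emph{The arithmetic theory of loop groups}, Publ.
Math. IH\'ES 52 (1980), 5--136.

\bibitem{Hu} J.E.Humphreys, \emph{Introduction to Lie Algebras and
Representation Theory}, Graduate Texts in Math. 9, Springer, 1972.

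\bibitem{Ka} C.Kassel, \emph{K\"ahler differentials and coverings of complex
simple Lie algebras extended over a commutative algebra}, J. Pure Appl. Algebra
34 (1984), 265--275.

\bibitem{Kr} I.M.Krichever, \emph{Vector bundles and Lax equations on algebraic
curves}, Comm. Math. Phys. 229 (2002), 229--269.

\bibitem{KN} I.M.Krichever, S.P.Novikov, \emph{Algebras of Virasoro type,
Riemann surfaces and structures of the theory of solitons}, Funct. Anal. Appl.
21:2 (1987), 126--142.

\bibitem{KS} I.M.Krichever, O.K.Sheinman, \emph{Lax operator algebras}, Funct.
Anal. Appl. 41:4 (2007), 284--294; arXiv:math/0701648.

\bibitem{PS} A.Pressley, G.Segal, \emph{Loop Groups}, Oxford University Press,
1986.

\bibitem{Sch} M.Schlichenmaier, \emph{Multipoint Lax operator algebras:
almost-graded structure and central extensions}, Sb. Math. 205:5 (2014),
722--762; arXiv:1304.3902.

\bibitem{SS} M.Schlichenmaier, O.K.Sheinman, \emph{Central extensions of Lax
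operator algebras}, Russian Math. Surveys 63:4 (2008), 727--766;
arXiv:0711.4688.

\bibitem{Sh} O.K.Sheinman, \emph{Lax operator algebras and gradings on
semi-simple Lie algebras}, arXiv:1406.5017; Transform. Groups 21:1 (2016),
181--196.

\bibitem{ShSurv} O.K.Sheinman, \emph{Lax operator algebras and integrable
systems}, Russian Math. Surveys 71:1 (2016), 109--156; arXiv:1602.04320.

\bibitem{ShDiv} O.K.Sheinman, \emph{Matrix divisors on Riemann surfaces and Lax
operator algebras}, arXiv:1701.01807.

\end{thebibliography}

\end{document}
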